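\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\BbbH}{\mathbb H}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrI}{\mathscr I}
\newcommand{\scrK}{\mathscr K}
\newcommand{\scrM}{\mathscr M}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bm}{{\boldsymbol m}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Conv}{\operatorname{Conv}}
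\newcommand{\JL}{J^{(L)}}

\begin{document}

\title[A short proof of the mean-field bound]
{A short proof of the mean-field bound\\ for systems with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin systems on $\Z^d$ with bounded spins in $\R^n$ and summable,
reflection positive pair couplings. Biskup, Chayes and Crawford proved that every
extremal magnetization of such a system minimizes the mean-field free energy up to an
explicit error, and deduced first-order transitions for spread-out interactions. We
give a short, self-contained proof of their bound, in the same generality and with the
same constant. The main step is to maximize a penalized torus partition function over
all site-dependent fields. The maximum is attained at a constant field, and there
Gaussian domination holds with a mass, zero mode included. Consequently the proof uses
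no infinite-volume Gibbs states, block averages or integrability assumptions. It also
shows that the factor $n$ in the error can be replaced by $\min\{n,2\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Mean-field theory predicts the phases of a spin system by minimizing a function of
finitely many variables. Biskup and Chayes~\cite{BC} showed, for nearest-neighbor
models in $d\ge3$, that the true magnetization nearly minimizes this function. Biskup,
Chayes and Crawford~\cite{BCC} extended the result to all reflection positive
couplings. When the error is smaller than the barrier between two mean-field minima,
the magnetization has to jump. This is how Ref.~\cite{BCC} obtains, for example,
first-order transitions in spread-out $3$-state Potts models on $\Z^3$. An exposition of
the method appears in Ref.~\cite{Biskup}, and a variant for low dimensions in
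Ref.~\cite{Chayes}.

The existing proof rests on the infrared bound~\cite{FSS,FILS}, which controls every
Fourier mode of the spin field on a torus except the zero mode. The exception matters:
at a first-order transition the torus measure is a mixture of phases, and the
correlations one needs to bound are not small in it. Refs.~\cite{BC,BCC} therefore pass
to infinite volume, construct a Gibbs state that is a limit of torus states and has
almost surely constant block averages, and remove the zero mode in that state.

The purpose of this paper is to show that this construction can be avoided. A change
in the proof of the infrared bound selects a phase on the finite torus and controls the
zero mode together with all the others.

\subsection{Models of interest}
\label{sec-models}
The spins $\bS_x$, $x\in\Z^d$, lie in a compact set $\Omega\subset\R^n$ and are
\emph{a priori} independent with law $\mu_0$. The same symbol denotes products of
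$\mu_0$. We fix an inner product $(\cdot,\cdot)$ on $\R^n$ and put
$\kappa=\max_{\bS\in\Omega}|\bS|^2$. The Hamiltonian is
\begin{equation}
\label{Ham}
\beta\scrH=-\frac\beta2\sum_{x,y}J_{x,y}\,(\bS_x,\bS_y)-\sum_x(\bh,\bS_x),
\end{equation}
where the couplings, which may have either sign, satisfy
\begin{equation}
\label{Norm}
J_{x,y}=J_{y,x},\qquad J_{x,x}=0,\qquad\sum_x|J_{0,x}|<\infty,\qquad\sum_xJ_{0,x}=1.
\end{equation}

\begin{definition}
\label{def-RP}
The couplings are \emph{reflection positive} (RP) if $J_{x,y}=J_{0,y-x}$ and the
following holds for each $\ell=1,\dots,d$. Let $\BbbH_\ell=\{x\in\Z^d\colon x_\ell>0\}$
and let $\theta$ replace $x_\ell$ by $1-x_\ell$. Then $J_{\theta x,\theta y}=J_{x,y}$ for
$x,y\in\BbbH_\ell$, and
\begin{equation}
\label{RP}
\sum_{x,y}J_{x,\theta y}\,w(x)w(y)\ge0
\end{equation}
for every absolutely summable real $w$ supported in $\BbbH_\ell$ with $\sum_xw(x)=0$.
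\end{definition}

This is the class treated in Ref.~\cite{BCC}. It contains the normalized
nearest-neighbor, Yukawa and summable power-law couplings, the last two in the
$\ell^1$-distance.

\subsection{Outline of results}
We prove the main theorem of Ref.~\cite{BCC}, stated below as
Theorem~\ref{thm-main}, starting from Definition~\ref{def-RP}. The only results we quote
are the existence of the pressure and two textbook facts about convex functions. In
particular, we do not quote the infrared bound or the chessboard estimate.

The idea is to perturb the torus system by an arbitrary site-dependent field, charge a
quadratic penalty for it, and maximize the partition function. Reflections turn a
maximizer into a constant one. At the resulting external field, which is close to
$\bh$, maximality says exactly that the spins are dominated by a \emph{massive} Gaussian
field. Conditioning on all spins but one turns this into an inequality between the first
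derivatives of the pressure, and convexity finishes the proof. A few more lines give an
error term that does not grow with~$n$ (Theorem~\ref{thm-two}).

\subsection{Organization}
Sect.~\ref{sec-results} states the results and compares the argument with earlier work.
Sect.~\ref{sec-proofs} contains the whole proof of Theorem~\ref{thm-main}.
Sect.~\ref{sec-two} proves Theorem~\ref{thm-two}.

\section{Main results}
\label{sec-results}

\subsection{General theory}
On the mean-field side, define
\begin{equation}
G(\bb)=\log\int\ee^{(\bb,\bs)}\mu_0(\dd\bs),\qquad
S(\bm)=\inf_{\bb\in\R^n}\bigl\{G(\bb)-(\bb,\bm)\bigr\},
\end{equation}
and the mean-field free-energy function
\begin{equation}
\Phi_{\beta,\bh}(\bm)=-\frac\beta2|\bm|^2-(\bh,\bm)-S(\bm).
\end{equation}
It equals $+\infty$ outside the convex hull $\Conv(\Omega)$.

On the lattice side, let $Z_\Lambda(\beta,\bh)$ be the partition function of
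Eq.~\eqref{Ham} in a cube $\Lambda$. The pressure
$p=\lim_{\Lambda\uparrow\Z^d}|\Lambda|^{-1}\log Z_\Lambda$ exists, does not depend on the
boundary condition, and is a finite convex function on $\R\times\R^n$~\cite{Georgii}.
Let $\scrK_\star(\beta,\bh)$ be its subdifferential, that is, the set of pairs $[e,\bm]$
such that
\begin{equation}
\label{subdiff}
p(\beta',\bh')\ge p(\beta,\bh)+e\,(\beta'-\beta)+(\bm,\bh'-\bh)
\qquad\text{for all }\beta',\bh'.
\end{equation}
The set $\scrM_\star(\beta,\bh)$ of \emph{extremal magnetizations} consists of the second
components of the extreme points of $\scrK_\star(\beta,\bh)$. (Ref.~\cite{BCC} phrases
this in terms of the free energy $-p$. We fix the sign so that $\bm$ is the mean spin,
which is how it is used there.)

Finally, let $\hat J(k)=\sum_xJ_{0,x}\ee^{\mathrm ik\cdot x}$ and
\begin{equation}
\scrI=\int_{[-\pi,\pi]^d}\frac{\dd k}{(2\pi)^d}\,\frac{\hat J(k)^2}{1-\hat J(k)}.
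\end{equation}
The function $\hat J$ is real and continuous, and we will see that RP forces
$\hat J\le1$. Thus $\scrI\in[0,\infty]$ is well defined.

\begin{theorem}[Mean-field bound~\cite{BCC}]
\label{thm-main}
Let the couplings be RP and obey Eq.~\eqref{Norm}. For all $\beta>0$, $\bh\in\R^n$ and
$\bm_\star\in\scrM_\star(\beta,\bh)$,
\begin{equation}
\label{main}
\Phi_{\beta,\bh}(\bm_\star)\le\inf_{\bm\in\Conv(\Omega)}\Phi_{\beta,\bh}(\bm)
+\beta n\frac\kappa2\scrI.
\end{equation}
\end{theorem}

For $n\ge3$ the same argument gives more. We are not aware of an earlier statement of
the following.

\begin{theorem}[Dimension-free error]
\label{thm-two}
Theorem~\ref{thm-main} remains true with the factor $n$ in Eq.~\eqref{main} replaced by
$\min\{n,2\}$.
\end{theorem}

\subsection{Discussion}
The proof in Sect.~4 of Ref.~\cite{BCC}, which follows Ref.~\cite{BC}, has five parts:
\begin{enumerate}
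\item[(a)] a free-energy inequality for translation and rotation invariant Gibbs states,
derived from the DLR equations in a large box with control of boundary terms;
\item[(b)] the infrared bound on the torus for test functions of zero sum, quoted from
Ref.~\cite{FILS};
\item[(c)] the construction, for each $\bm_\star$, of a limit of torus states with almost
surely constant block averages, based on Corollary~3.4 of Ref.~\cite{BC};
\item[(d)] the transfer of (b) to that state, assuming Riemann integrability of
$(1-\hat J)^{-1}$, and the removal of the zero-sum condition as in Lemma~3.2 of
Ref.~\cite{BC};
\item[(e)] a one-spin estimate of the energy in terms of the variance of the local field.
\end{enumerate}
Here (a) becomes a comparison of two supporting planes of $p$. In place of (b) we prove
Lemma~\ref{lem-GD}, whose proof is about as long as the classical proof of (b) alone.
Parts (c) and (d) are then unnecessary: what remains of them is an ordinary Riemann sum
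and the fact that extreme subgradients are limits of gradients. Neither rotation
invariance nor Riemann integrability enters. Part (e) is kept as it is in
Refs.~\cite{BC,BCC}.

Several of our tools are classical. Lemma~\ref{lem-torus} is a multidimensional form of
Proposition~3.4 of Ref.~\cite{FILS}. Shifting the spins by a field and reflecting a
maximizer is the usual route to Gaussian domination~\cite{FSS,DLS,FILS}, and
Eq.~\eqref{fold} below is a special case of the chessboard estimate~\cite{FILS}. A
maximization over auxiliary fields also leads to a modified infrared bound, for a
different model, in the appendix of Ref.~\cite{YC}. The maximization over constant
fields in Eq.~\eqref{const} is familiar from the approximating Hamiltonian
method~\cite{BBZKT} and from the Hamilton--Jacobi approach to mean-field
models~\cite{DM}, where convexity is used much as in Lemma~\ref{lem-convex}. Our
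contribution is to combine the two maximizations, so that one step both selects the phase
and bounds its fluctuations.

The applications in Ref.~\cite{BCC} also require an analysis of $\Phi_{\beta,\bh}$ for each
model and a proof that $\scrI$ is small for spread-out couplings. We do not revisit
these.

\section{Proofs: General theory}
\label{sec-proofs}
We work on the torus $\T_L=(\Z/L\Z)^d$, with $L$ a power of $2$. Set
\[
\JL_{x,y}=\sum_{z\in\Z^d}J_{x,y+Lz}\quad(x\ne y),\qquad\JL_{x,x}=0,\qquad
\delta_L=\sum_{z\in\Z^d}J_{0,Lz}.
\]
Then $\delta_L\to0$. The matrix $\JL$ has row sums $1-\delta_L$ and eigenvalues
$\hat J(k)-\delta_L$, with $k$ in the dual torus $\T_L^\star$. For fields
$f,g\colon\T_L\to\R^n$ we write $f\cdot g=\sum_x(f_x,g_x)$, and we identify vectors in
$\R^n$ with constant fields. Let
\begin{equation}
p_L(\beta,\bh)=L^{-d}\log\int\exp\Bigl\{\frac\beta2\,\bS\cdot\JL\bS+\bh\cdot\bS\Bigr\}
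\mu_0(\dd\bS),
\end{equation}
and let $\langle-\rangle_{\beta,\bh}$ be the corresponding expectation. The function $p_L$
is smooth and convex. It converges pointwise to $p$, since by Eq.~\eqref{Norm}
periodization changes the exponent by $o(L^d)$. In terms of the local field
$\bm_0=\sum_x\JL_{0,x}\bS_x$,
\begin{equation}
\label{derivs}
\partial_\beta p_L=\tfrac12\bigl\langle(\bS_0,\bm_0)\bigr\rangle_{\beta,\bh},\qquad
\nabla_\bh p_L=\langle\bS_0\rangle_{\beta,\bh}.
\end{equation}

We use two facts about finite convex functions on a Euclidean space, which follow from
Theorems~24.5 and~25.6 of Ref.~\cite{Rock}, respectively.
\begin{enumerate}
\item[(C1)] If differentiable convex functions $p_L$ converge pointwise to $p$, if
$z_L\to z$ and if $p$ is differentiable at $z$, then $\nabla p_L(z_L)\to\nabla p(z)$.
\item[(C2)] Every extreme point of the subdifferential of $p$ at $z$ is a limit of
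gradients $\nabla p(z_j)$ at points of differentiability $z_j\to z$.
\end{enumerate}

\subsection{Convexity bounds}
We first reduce the theorem to a statement about the derivatives of the pressure.

\begin{lemma}
\label{lem-convex}
If $\beta>0$ and $[e,\bm]\in\scrK_\star(\beta,\bh)$, then
\begin{equation}
\Phi_{\beta,\bh}(\bm)\le\inf\Phi_{\beta,\bh}+\beta\bigl(e-\tfrac12|\bm|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
At $\beta=0$ the spins are independent, so $p_L(0,\bb)=p(0,\bb)=G(\bb)$. Evaluating
Eq.~\eqref{subdiff} at $(0,\bb)$ gives
$G(\bb)-(\bb,\bm)\ge p(\beta,\bh)-\beta e-(\bh,\bm)$. Taking the infimum over $\bb$,
\[
\Phi_{\beta,\bh}(\bm)\le-p(\beta,\bh)+\beta\bigl(e-\tfrac12|\bm|^2\bigr).
\]
Now fix any $\bm'$, and put $\bb=\beta\bm'+\bh$ and $\bv=\nabla G(\bb)$. By
Eq.~\eqref{derivs}, the gradient of $p_L$ at $(0,\bb)$ is
$[\frac12(1-\delta_L)|\bv|^2,\bv]$. Bounding $p_L(\beta,\bh)$ by the tangent plane at that
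point and letting $L\to\infty$,
\[
p(\beta,\bh)\ge G(\bb)+\frac\beta2|\bv|^2-\beta(\bv,\bm')
\ge G(\bb)-\frac\beta2|\bm'|^2\ge-\Phi_{\beta,\bh}(\bm'),
\]
where the last step is $S(\bm')\le G(\bb)-(\bb,\bm')$. The two displays give the claim.
\end{proof}

\subsection{Reflection positivity}
Next we transfer Definition~\ref{def-RP} to the torus. A \emph{half} of $\T_L$ is a
translate $\T^+$ of $\{x\colon1\le x_\ell\le L/2\}$, for some $\ell$. We write $\T^-$ for
its complement and $\vartheta$ for the reflection that exchanges the two.

\begin{lemma}
\label{lem-torus}
The matrix $\JL$ is invariant under $\vartheta$, and the matrix
$M=(\JL_{x,\vartheta y})_{x,y\in\T^+}$ is symmetric and positive semidefinite.
\end{lemma}

\begin{proof}
By Definition~\ref{def-RP}, $J_{0,x}$ is even in each coordinate. This gives the
invariance and the symmetry. If $w$ has finite support in $\BbbH_\ell$, apply
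Eq.~\eqref{RP} to $w$ minus a translate of $w$, and send the translate to infinity in
direction $\ell$. The terms involving the translate tend to zero, so Eq.~\eqref{RP} holds
without the zero-sum condition. By the symmetries of $J$, it then holds whenever $\theta$
is the reflection in a plane $x_\ell=c$ with $c\in\frac12+\Z$, and $w$ is finitely
supported on one side of that plane.

We may take $\T^+=\{x\in\{1,\dots,L\}^d\colon x_\ell\le L/2\}$. Let $\theta_j$ replace
$x_\ell$ by $1+jL-x_\ell$, and let $\Gamma=\{z\in L\Z^d\colon z_\ell=0\}$. Then
\[
M=\sum_{j\in\Z}M^j,\qquad\text{where}\quad M^j_{x,y}=\sum_{z\in\Gamma}J_{x,\theta_jy+z}.
\]
The slab $\T^++\Gamma$ lies on one side of the plane of $\theta_j$. Given $w$ supported in
$\T^+$ and a box $B\subset\Gamma$, apply Eq.~\eqref{RP} with $\theta_j$ to
$\sum_{z\in B}w(\cdot-z)$. Dividing by $|B|$ and letting $B\uparrow\Gamma$, dominated
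convergence gives $\sum_{x,y}M^j_{x,y}w(x)w(y)\ge0$.
\end{proof}

\subsection{Infrared bounds}
Fix $\beta>0$ and $\epsilon>0$, and define
\begin{equation}
A=a-\beta\JL,\qquad a=\epsilon+\beta(1-\delta_L).
\end{equation}
The eigenvalues of $A$ are $\epsilon+\beta(1-\hat J(k))$, and $A\bu=\epsilon\bu$ for
constant fields $\bu$. The next lemma is the core of the paper.

\begin{lemma}[Gaussian domination with a mass]
\label{lem-GD}
For each $\bh\in\R^n$ there is $\bh'\in\R^n$, depending also on $\beta,\epsilon,L$, such
that $|\bh'-\bh|\le\epsilon\sqrt\kappa$ and, with $\bu=\langle\bS_0\rangle_{\beta,\bh'}$,
\begin{equation}
\label{GD}
\bigl\langle\ee^{(\bS-\bu)\cdot Af}\bigr\rangle_{\beta,\bh'}\le\ee^{\frac12f\cdot Af}
\qquad\text{for all }f\colon\T_L\to\R^n.
\end{equation}
Moreover, $\hat J\le1$, and so $A$ is invertible.
\end{lemma}

\begin{proof}
We will maximize
\begin{equation}
W(f)=\int\exp\Bigl\{\frac\beta2\,\bS\cdot\JL\bS+\bh\cdot\bS+\bS\cdot Af
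-\frac12f\cdot Af\Bigr\}\mu_0(\dd\bS)
\end{equation}
over all fields $f$. The exponent equals
\[
\frac\beta2(\bS-f)\cdot\JL(\bS-f)+\sum_x\Bigl[(\bh+af_x,\bS_x)-\frac a2|f_x|^2\Bigr].
\]
Choose a half $\T^+$, and let $\phi$ and $\phi'$ be the restrictions to $\T^+$ of $\bS-f$
and $(\bS-f)\circ\vartheta$. The only term that couples the two halves is
$\beta\,\phi\cdot M\phi'$. Therefore
\[
W(f)=\iint\ee^{\beta\,\phi\cdot M\phi'}\,\nu_f(\dd\phi)\,\nu_{f\circ\vartheta}(\dd\phi').
\]
Here $\nu_f$ is the image under $\bS\mapsto\bS-f$ of $\mu_0$ on $\Omega^{\T^+}$, weighted
by the terms inside $\T^+$. It is finite, compactly supported, and depends only on the
values of $f$ in $\T^+$. The kernel $\ee^{\beta\,\phi\cdot M\phi'}$ is positive
semidefinite: by Lemma~\ref{lem-torus}, $(\phi\cdot M\phi')^r$ is the inner product of the
$r$-th tensor powers of $M^{1/2}\phi$ and $M^{1/2}\phi'$. The Cauchy--Schwarz inequality
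thus gives
\begin{equation}
\label{CS}
W(f)^2\le W(f^+)\,W(f^-),
\end{equation}
where $f^\pm$ is the $\vartheta$-symmetric field that agrees with $f$ on $\T^\pm$.

Given $f$, let $g$ maximize $W$ among the finitely many fields with values in
$\{f_x\colon x\in\T_L\}$. By Eq.~\eqref{CS}, $g^+$ is also a maximizer, for any choice of
$\T^+$. If $g$ is constant on a box with some side at most $L/2$, then reflecting in a
face doubles that side. Starting from a single site, and recalling that $L$ is a power
of~$2$, we reach a constant maximizer. Hence
\begin{equation}
\label{fold}
W(f)\le\sup_{\bu\in\R^n}W(\bu).
\end{equation}

For constant fields,
\begin{equation}
\label{const}
L^{-d}\log W(\bu)=p_L(\beta,\bh+\epsilon\bu)-\frac\epsilon2|\bu|^2.
\end{equation}
Since $|\nabla_\bh p_L|\le\sqrt\kappa$, this has a maximizer $\bu$. Put
$\bh'=\bh+\epsilon\bu$. Stationarity gives $\bu=\langle\bS_0\rangle_{\beta,\bh'}$, and in
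particular $|\bu|\le\sqrt\kappa$. By Eq.~\eqref{fold},
\[
1\ge\frac{W(\bu+f)}{W(\bu)}
=\bigl\langle\ee^{(\bS-\bu)\cdot Af-\frac12f\cdot Af}\bigr\rangle_{\beta,\bh'},
\]
which is Eq.~\eqref{GD}.

By Jensen's inequality the left-hand side of Eq.~\eqref{GD} is at least $1$, so
$A\ge0$. As $\epsilon$ and $L$ are arbitrary and $\hat J$ is continuous, $\hat J\le1$.
Hence $A\ge\epsilon$.
\end{proof}

\begin{remark}
Eq.~\eqref{GD} bounds the variance of each component of the average spin by
$(\epsilon L^d)^{-1}$. For large $L$ this fails for a mixture of phases, so the shift from
$\bh$ to $\bh'$ is necessary. It is this shift that selects a single phase.
\end{remark}

\subsection{Actual proofs}
It remains to apply Lemma~\ref{lem-GD} to the local field.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume $\scrI<\infty$. Let $\bh'$ be as in Lemma~\ref{lem-GD}, write
$\langle-\rangle$ for $\langle-\rangle_{\beta,\bh'}$, and put
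$\bY=\bm_0-\langle\bm_0\rangle$. For $\bb\in\R^n$, choose $f$ in Eq.~\eqref{GD} so that
$(Af)_x=\JL_{0,x}\bb$. This gives
\begin{equation}
\label{subG}
\bigl\langle\ee^{(\bb,\bY)}\bigr\rangle\le\ee^{\frac12\sigma^2|\bb|^2},\qquad
\sigma^2=\frac1{L^d}\sum_{k\in\T_L^\star}
\frac{(\hat J(k)-\delta_L)^2}{\epsilon+\beta(1-\hat J(k))}.
\end{equation}
Expanding to second order in $\bb$ and summing over an orthonormal basis, we get
$\langle|\bY|^2\rangle\le n\sigma^2$.

The vector $\bY$ does not involve $\bS_0$. Given the other spins, $\bS_0$ has mean
$\nabla G(\bb_0+\beta\bY)$, where $\bb_0=\beta\langle\bm_0\rangle+\bh'$. The map
$\nabla G$ is $\kappa$-Lipschitz, because its derivative is the covariance matrix of an
$\Omega$-valued random vector. Since $\langle\bY\rangle=0$,
\begin{equation}
\label{onespin}
\bigl\langle(\bS_0,\bY)\bigr\rangle
=\bigl\langle\bigl(\nabla G(\bb_0+\beta\bY)-\nabla G(\bb_0),\bY\bigr)\bigr\rangle
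\le\beta\kappa\bigl\langle|\bY|^2\bigr\rangle\le n\kappa\beta\sigma^2.
\end{equation}
By Eq.~\eqref{derivs}, this says that
\begin{equation}
\label{HJL}
2\,\partial_\beta p_L-(1-\delta_L)|\nabla_\bh p_L|^2\le n\kappa\beta\sigma^2
\qquad\text{at }(\beta,\bh').
\end{equation}

For fixed $\epsilon$, the summand in Eq.~\eqref{subG} converges uniformly to a continuous
function of $k$. Hence $\beta\sigma^2$ converges, as $L\to\infty$, to a limit not
exceeding $\scrI$. We can therefore let $\epsilon\to0$ so slowly with $L$ that
$\limsup\beta\sigma^2\le\scrI$. Then $\bh'\to\bh$. If $p$ is differentiable at
$(\beta,\bh)$, Eq.~\eqref{HJL} and (C1) show that its gradient $[e,\bm]$ satisfies
\begin{equation}
\label{HJ}
e-\tfrac12|\bm|^2\le n\frac\kappa2\scrI.
\end{equation}
The right-hand side does not depend on $(\beta,\bh)$. By (C2), Eq.~\eqref{HJ} thus holds
for every extreme point of $\scrK_\star(\beta,\bh)$, for all $\beta>0$ and all $\bh$.
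Lemma~\ref{lem-convex} now gives Eq.~\eqref{main}.
\end{proof}

\section{Proofs: Dimension-free error}
\label{sec-two}
The factor $n$ arose because we used only the second-order part of Eq.~\eqref{subG}. We
now use the exponential moment itself.

\begin{proof}[Proof of Theorem~\ref{thm-two}]
In the notation of the preceding proof, convexity of $G$ gives
\[
\beta\bigl\langle(\bS_0,\bY)\bigr\rangle
=\bigl\langle\bigl(\nabla G(\bb_0+\beta\bY),\beta\bY\bigr)\bigr\rangle
\le\bigl\langle G(\bb_0+2\beta\bY)\bigr\rangle-\bigl\langle G(\bb_0+\beta\bY)\bigr\rangle.
\]
By Jensen's inequality, $\langle G(\bb_0+\beta\bY)\rangle\ge G(\bb_0)$. By Jensen's
inequality for the logarithm and Eq.~\eqref{subG} with $\bb=2\beta\bs$,
\[
\bigl\langle G(\bb_0+2\beta\bY)\bigr\rangle
\le\log\int\ee^{(\bb_0,\bs)}\bigl\langle\ee^{(2\beta\bs,\bY)}\bigr\rangle\,\mu_0(\dd\bs)
\le G(\bb_0)+2\kappa\beta^2\sigma^2.
\]
Thus $\langle(\bS_0,\bY)\rangle\le2\kappa\beta\sigma^2$. This is the conclusion of
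Eq.~\eqref{onespin} with $2$ in place of $n$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
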